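# Ideals and syzygies of all Kalman varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the minors of any fixed size of the Kalman matrix generate a prime ideal, in every characteristic, and we give minimal generators. We prove Sam's exact sequence conjecture in every characteristic and extend it to all Kalman varieties. In characteristic zero we determine every term of their minimal free resolutions. We deduce corresponding results for symmetric matrices and for polynomials with a common factor, and we prove the Gröbner conjecture of Ottaviani and Sturmfels.

## 1. Introduction

Let $\Bbbk$ be an algebraically closed field, let $L\subset\Bbbk^n$ have dimension $d$, and put $m=n-d\ge1$. The *Kalman variety* $\mathcal K_{s,d,n}$ consists of the $n\times n$ matrices having an $s$-dimensional invariant subspace inside $L$. For $s=1$ these are the matrices with an eigenvector in $L$. The others are its iterated singular loci [OS].

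In a basis adapted to $L$, the condition involves only the blocks $A_{11}$ and $A_{21}$. We discard the other variables and put $A=A_{11}^T$ and $B=A_{21}^T$. With $V=L^*$ and $W=(\Bbbk^n/L)^*$, set
$$X=\operatorname{End}V\times\operatorname{Hom}(W,V),\qquad S=\Bbbk[\operatorname{End}V],\qquad R=\Bbbk[X]=S\otimes\operatorname{Sym}(L\otimes W).$$
Let $b_1,\dots,b_m$ be the columns of $B$. Let $I_t\subset R$ be the ideal of $t\times t$ minors of the *Kalman matrix*
$$(B\mid AB\mid\cdots\mid A^{d-1}B).$$
Its column space is the smallest $A$-invariant subspace containing $\operatorname{im}B$. We call its dimension the *rank* of $(A,B)$. The locus $Z_r$ of pairs of rank at most $r$ corresponds to $\mathcal K_{d-r,d,n}$. Let $N_r$ be the normalization of $\Bbbk[Z_r]$.

### Previous results

- Ottaviani and Sturmfels [OS] conjectured that $I_d$ is prime and proved it for $d=2$. They also conjectured that $I_2$ has a radical lexicographic initial ideal for all $d$.
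- Sam [Sa] found the equations of $Z_{d-1}$ for $d=3$ and its minimal resolution for $d=2$. In characteristic zero he treated the equations of $Z_1$ and proved that $N_r$ is Cohen–Macaulay. He conjectured an exact sequence relating $\Bbbk[Z_{d-1}]$ to the $N_r$.
- Huang [Hu] proved Sam's conjecture in characteristic zero. She deduced that $I_d$ is then prime, and found its minimal generators, projective dimension and regularity.

To my knowledge, primality was open in general for $2<t<d$, and for $t=d\ge4$ in positive characteristic. No general formula for the minimal resolution was known, even for $t=d$. The obstacle is that $Z_r$ is not normal for $0<r<d$, so the Kempf–Lascoux–Weyman method [We] resolves only $N_r$.

### New results

**Theorem A.** *In every characteristic, $I_t$ is prime for $1\le t\le d$. It is minimally generated by the following $\binom dt m^t$ minors. Choose any $t$ rows, choose $w\in\mathbb N^m$ with $|w|=t$, and for each $i$ choose $w_i$ of the columns $A^kb_i$ with $0\le k<w_1+\dots+w_i$.*

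**Theorem B.** *Let $0\le r<d$ and $s=d-r$. Let $Q_j$ be the space of forms of degree $j$ in $y_0,\dots,y_{s-1}$, graded by giving $y_i$ the weight $s-1-i$. In every characteristic, $N_r$ is Cohen–Macaulay and there is a graded exact sequence*
$$0\to R/I_{r+1}\to M^0\to M^1\to\cdots\to M^r\to0,\qquad M^j=N_{r-j}\big(-\tbinom{j+1}2\big)\otimes Q_j .$$
*The module $R/I_{r+1}$ has projective dimension $dm-r$ and regularity $rs+\binom{r+1}2$. Its Hilbert series is independent of the characteristic.*

The case $s=1$ of Theorems A and B gives Sam's Conjecture 3.1 in every characteristic.

To describe the syzygies, let $\kappa=(\kappa_1,\dots,\kappa_l)$ be a partition and let $D\subset\{p\le l:\kappa_p<p\}$. Put $\beta_p=\kappa_p+l-p$ and $a=l-|D|$. Define partitions $\mu\subset\lambda$ with at most $a$ parts by
$$\{\lambda_i+a-i\}_{i\le a}=\{\beta_p:p\notin D\},\qquad \{\mu_i+a-i\}_{i\le a}=\{0,\dots,l-1\}\setminus\{\beta_p:p\in D\}.\tag{1}$$
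We write $\mathbf S$ for Schur functors, and a prime on a partition for its transpose.

**Theorem C.** *Let $\operatorname{char}\Bbbk=0$ and $1\le t\le d$. As a $GL(L)\times GL(W)$-module,*
$$\bigoplus_{i\ge1}\operatorname{Tor}^R_i(R/I_t,\Bbbk)=\bigoplus_{(\kappa,D,\nu)}\mathbf S_\kappa L\otimes\mathbf S_{\lambda'/\mu'}W.$$
*The sum runs over the following triples:*

- *$\kappa$ has exactly $l$ nonzero parts, where $t\le l\le d$;*
- *$D$ is as above, and $j:=t-1-|D|\ge0$;*
- *$\nu$ is a partition with at most $j$ parts, each at most $l-t$.*

*The summand has homological degree $\sum_{p\notin D}\kappa_p-j$. It has degree $|\kappa|$ in $B$ and degree $|\mu|+|\nu|+\binom{j+1}2$ in $A$.*

For example, let $d=t=2$. Then $D=\emptyset$ gives $\mathbf S_\kappa L\otimes\mathbf S_{\kappa'}W$ in homological degree $|\kappa|-1$, and $D=\{2\}$ gives $\mathbf S_{(i,1)}L\otimes\bigwedge^{i+1}W$ in homological degree $i$. This is Sam's resolution.

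In general, the part of degree zero in $A$ is Lascoux's resolution of the generic determinantal ideal [La]. Its Betti numbers can depend on the characteristic [Ha], so the hypothesis in Theorem C cannot be dropped.

Section 7 contains the applications and the proof of the Gröbner conjecture.

## 2. Preliminaries

**Desingularization.** Let
$$\tilde Z_r=\{(U,A,B)\in\operatorname{Gr}(r,V)\times X: AU\subset U,\ \operatorname{im}B\subset U\}.$$
This is a vector bundle over the Grassmannian. It maps properly onto $Z_r$, and isomorphically over the points of rank $r$. So $Z_r$ is irreducible of codimension $(d-r)m$, and $N_r=H^0(\tilde Z_r,\mathcal O)$. On $\operatorname{Gr}(r,V)\times X$, the sheaf $\mathcal O_{\tilde Z_r}$ has the Koszul resolution
$$K_\bullet=\textstyle\bigwedge^\bullet\xi\otimes R,\qquad \xi=\mathcal R\otimes(U\oplus W),\qquad\mathcal R=(V/U)^*\subset L.\tag{2}$$

**Symmetric polynomials.** For a composition $c=(c_1,\dots,c_k)$, let $\Lambda_c$ be the ring of polynomials in $|c|$ variables that are symmetric in each block. If $c'$ refines $c$, then $\Lambda_{c'}$ is free over $\Lambda_c$. The formula
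$$\sigma(h_1\wedge\dots\wedge h_a)=\det(h_i(z_j))\Big/\prod_{i<j}(z_i-z_j)$$
defines an isomorphism $\bigwedge^a\Bbbk[x]\to\Lambda_{(a)}$. It sends wedges of monomials to Schur polynomials, up to sign. Let $P_e\subset\Bbbk[x]$ be the space of polynomials of degree less than $e$. We use the standard fact (see [LT]) that
$$\Lambda_{(e-a,a)}=\Lambda_{(e)}\otimes_\Bbbk\sigma\big(\textstyle\bigwedge^aP_e\big),\tag{3}$$
where $\sigma$ is evaluated on the last $a$ variables.

**The generic matrix.** Let $\mathbb F$ be a splitting field over $\operatorname{Frac}S$ of the characteristic polynomial of $A$, with roots $x_1,\dots,x_d$. Writing $B$ in an eigenbasis gives $R\otimes_S\mathbb F=\mathbb F[b_{pi}]$. Since the Vandermonde matrix is invertible, $I_t\otimes_S\mathbb F$ is generated by the products of $t$ entries from distinct rows of $B$.

For $J\subset\{1,\dots,d\}$, let $R_J$ be the quotient of $\mathbb F[b_{pi}]$ by the rows outside $J$. As $\tilde Z_r$ is integral and dominates $\operatorname{End}V$, we have
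$$N_r\subset N_r\otimes_S\mathbb F=\prod_{|J|=r}R_J.\tag{4}$$

## 3. A vanishing theorem

The results of this section hold in every characteristic. They are related to the vanishing theorem of [KLT], but the proofs do not use Frobenius splitting.

Given vector bundles $E_1,\dots,E_k$ on a variety, let $\mathcal C(E_1,\dots,E_k)$ be the smallest class of objects of the derived category that

- contains $0$, $\mathcal O$ and all tensor products of exterior powers of the $E_i$;
- is closed under isomorphisms, extensions and the shift $[1]$.

This class is closed under derived tensor products.

Let $E$ be a bundle of rank $e$ on a smooth variety $Y$, with an endomorphism $\phi$. Let $\pi:\mathbb P\to Y$ be the bundle of lines $\ell\subset E$, and put $E'=E/\ell$. The scheme $Y'\subset\mathbb P$ of invariant lines is the zero scheme of a section of the relative tangent bundle $\ell^{-1}\otimes E'$. Assume this section is regular.

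**Lemma 3.1.**

(a) *$R\pi_*\mathcal O_{Y'}=\mathcal O_Y[x]/(\det(x-\phi))$, where $x$ is the eigenvalue on $\ell$.*

(b) *$R\pi_*(\ell^p|_{Y'})[p-1]\in\mathcal C(E)$ for $p\ge1$.*

(c) *For $\epsilon\in\{0,1\}$, derived pushforward from $Y'$ maps $\ell^\epsilon\otimes\mathcal C(E',E)$ into $\mathcal C(E)$.*

*Proof.* (a) In $\mathbb P\times\mathbb A^1$, the scheme $Y'$ is the zero scheme of the regular section $x-\phi:\ell\to E$. Its Koszul complex has terms $\bigwedge^iE^*\otimes\ell^i$. Only $i=0$ and $i=e$ survive pushforward to $Y\times\mathbb A^1$. The resulting map $\mathcal O\to\mathcal O$ is the resultant of $e$ linear forms, namely $\det(x-\phi)$.

(b) Divided powers satisfy $\mathrm D^nE[n-1]\in\mathcal C(E)$ for $n\ge1$. This follows by induction from the exact sequence
$$0\to \mathrm D^nE\to \mathrm D^{n-1}E\otimes E\to\dots\to\textstyle\bigwedge^nE\to0.$$
Let $\omega$ be the relative canonical bundle of $\mathbb P$. By the Koszul resolution of $Y'$ in $\mathbb P$, the object $\ell^p|_{Y'}[p-1]$ is an iterated extension of the objects
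$$T_j=\omega[e-1]\otimes\ell^{p-j}\otimes\textstyle\bigwedge^jE'[p-j-1],\qquad0\le j<e.$$
The bundles $\ell^{j-k}\otimes\bigwedge^kE$, for $0\le k\le e$, form an exact complex. Those with $k\le j$ give a left resolution of $\bigwedge^jE'$, and those with $k>j$ give a right resolution. By Serre duality, $R\pi_*(\omega[e-1]\otimes\ell^n)$ is $\mathrm D^nE$ for $n\ge0$ and is zero for $-e<n<0$.

If $j\ge p$, the right resolution gives $R\pi_*T_j=0$. If $j<p$, the left resolution exhibits $R\pi_*T_j$ as an iterated extension of the objects $\mathrm D^{p-k}E[p-k-1]\otimes\bigwedge^kE$ with $k\le j$. These lie in $\mathcal C(E)$.

(c) By the left resolutions, a tensor product of exterior powers of $E'$ and $E$ is an iterated extension of objects $\pi^*G\otimes\ell^n[n]$, with $G\in\mathcal C(E)$ and $n\ge0$. Apply (a), (b) and the projection formula. ∎

For a composition $c$ of $d$, let $Y_c$ be the variety of matrices $A$ together with an $A$-invariant flag with steps $c$. It is a vector bundle over a flag variety and has dimension $d^2$. Hence the regularity hypothesis holds whenever we refine $c$ by splitting off a step of size one.

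The characteristic polynomials on the graded pieces give a map $\Lambda_c\to\mathcal O(Y_c)$. For any refinement $\rho:Y_{c'}\to Y_c$,
$$R\rho_*\mathcal O_{Y_{c'}}=\mathcal O_{Y_c}\otimes_{\Lambda_c}\Lambda_{c'}.\tag{5}$$
For $c'=(1^d)$ this follows by iterating Lemma 3.1(a). In general, the natural map from right to left becomes an isomorphism after the faithfully flat extension $\Lambda_{c'}\subset\Lambda_{(1^d)}$.

On $\tilde Y=Y_{(1^d)}$, with flag $U_1\subset\dots\subset U_d$, put $E_j=U_j^*$ and $\ell_j=(U_j/U_{j-1})^*$. Write $\ell^\nu=\bigotimes_j\ell_j^{\nu_j}$.

**Proposition 3.2.** *Let $G\in\mathcal C(E_1,\dots,E_d)$ and $\nu\in\mathbb N^d$. Then $H^q(\tilde Y,G\otimes\ell^\nu)=0$ for $q>\sum_j\max(\nu_j-1,0)$.*

*Proof.* The sequence $0\to\ell_j\to E_j\to E_{j-1}\to0$ shows that $\ell_j[1]\in\mathcal C(E_1,\dots,E_d)$. Absorbing such factors into $G$, we may assume $\nu\in\{0,1\}^d$.

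Now forget $U_1,U_2,\dots$ in turn. By Lemma 3.1(c) and the projection formula, forgetting $U_{j-1}$ sends $\ell_j^{\nu_j}\otimes\mathcal C(E_{j-1},\dots,E_d)$ into $\mathcal C(E_j,\dots,E_d)$. We end with an object of $\mathcal C(E_d)$ on the affine variety $\operatorname{End}V$. It has no cohomology in positive degrees. ∎

**Corollary 3.3.** *Let $Z\subset Y_c\times\operatorname{Hom}(W,V)$ be defined by requiring each $b_i$ to lie in a prescribed member of the flag. Let $U$ be a member of the flag, of dimension $u$.*

(a) *$H^q(Z,(\det U^*)^k)=0$ for $q>0$ and $k\ge0$.*

(b) *$H^0(Z,\det U^*)$ is generated over $R\otimes\Lambda_c$ by the image of $\bigwedge^uL$.*

*Proof.* The map $Z\to Y_c$ is flat. By (5) and faithful flatness, we may therefore assume $c=(1^d)$.

In $\tilde X=\tilde Y\times\operatorname{Hom}(W,V)$, the variety $Z$ is cut out by a regular section of a sum of bundles $V/U_j$. The $p$-th term of its Koszul complex is filtered by bundles $\ell^\nu$ with $\nu\in\mathbb N^d$ and $|\nu|=p$. After twisting by $(\det U^*)^k$, this term has no cohomology in degrees $q\ge\max(p,1)$, by Proposition 3.2. This proves (a). It also shows that sections of $\det U^*$ extend from $Z$ to $\tilde X$.

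On $\tilde X$, the kernel of $\bigwedge^uL\otimes\mathcal O\to\det U^*$ is filtered by bundles $\ell^\nu$ with $\nu\in\{0,1\}^d$, so its $H^1$ vanishes. Finally, $H^0(\tilde X,\mathcal O)$ is a quotient of $R\otimes\Lambda_{(1^d)}$ by (5). This proves (b). ∎

## 4. Proof of Theorem A

We use the *Hermite indices* of control theory. Define $h(A,B)\in\mathbb N^m$ by letting $h_1+\dots+h_i$ be the dimension of the invariant subspace generated by $b_1,\dots,b_i$. Order $\mathbb N^m$ lexicographically.

Let $w\in\mathbb N^m$ with $|w|=u\le d$. Let $\mathcal H_w$ be the variety of pairs $(A,B)$ together with an invariant flag $0=V_0\subset\dots\subset V_m\subset V$ such that $\dim V_i/V_{i-1}=w_i$ and $b_i\in V_i$. It has the form considered in Corollary 3.3, with $c=(w,d-u)$. It carries the section
$$\Delta=\bigwedge_{i=1}^m(b_i\wedge Ab_i\wedge\dots\wedge A^{w_i-1}b_i)\in H^0(\mathcal H_w,\det V_m).$$
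We have $h=w$ where $\Delta\ne0$, and $h<w$ where $\Delta=0$. Every pair with $h=w$ lifts to $\mathcal H_w$.

The divisor of $\Delta$ is reduced. Indeed, locally on the flag variety, $\Delta$ is a product of generic determinants $\det(b,Ab,\dots,A^{e-1}b)$ in disjoint sets of variables. Such a determinant has irreducible zero set by Section 2. It is not a proper power, because it specializes for diagonal $A$ to a squarefree polynomial. So it is irreducible.

A *minor of type $w$* is a $u\times u$ minor using exactly $w_i$ columns of the form $A^kb_i$ for each $i$, with arbitrary exponents. Let $I^w$ be the ideal generated by these minors. By Cayley–Hamilton, $I^w\subset I_u$. The ideal $I^w$ vanishes wherever $h<w$, since there $h_1+\dots+h_i<w_1+\dots+w_i$ for some $i$.

**Lemma 4.1.** *Every function on $\mathcal H_w$ vanishing on $\{\Delta=0\}$ is the pullback of an element of $I^w$.*

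*Proof.* These functions form the module $\Delta\cdot H^0(\mathcal H_w,\det V_m^*)$. Define a linear map $\psi:\Lambda_w\to\bigwedge^uV\otimes R$ by
$$\psi\Big(\prod_i\sigma(g_{i1}\wedge\dots\wedge g_{iw_i})\Big)=\bigwedge_i\big(g_{i1}(A)b_i\wedge\dots\wedge g_{iw_i}(A)b_i\big).$$
The coordinates of the elements $\psi(\theta)$ generate $I^w$. On $\mathcal H_w$ we have $\psi(\theta)=\theta\Delta$, as one checks for diagonalizable $A$.

Thus the image of $I^w$ is $(R\otimes\Lambda_w)\cdot\bigwedge^uL\cdot\Delta$. The ring $\Lambda_{(w,d-u)}$ is generated by $\Lambda_w$ and $\Lambda_{(d)}$, and the latter acts through $S$. Corollary 3.3(b) finishes the proof. ∎

Let $G_u\subset N_u$ be the ideal of functions vanishing at all points of rank less than $u$.

**Proposition 4.2.** *The map $I_u\to G_u$ is surjective.*

*Proof.* Let $0\ne f\in G_u$, and let $w$ be the least Hermite index of a point where $f\ne0$. Then $|w|=u$. The pullback of $f$ along $\mathcal H_w\to\tilde Z_u$ vanishes on $\{\Delta=0\}$, so it agrees with the pullback of some $g\in I^w$. Then $f-g\in G_u$ vanishes at all points with $h\le w$. Repeat. The process ends because there are finitely many indices. ∎

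Let $\mathfrak p_u$ be the prime ideal of $Z_u$, which is the kernel of $R\to N_u$. The proposition gives $\mathfrak p_{u-1}=I_u+\mathfrak p_u$. Since $\mathfrak p_d=0$ and $I_{u+1}\subset I_u$, descending induction gives $\mathfrak p_{u-1}=I_u$. This proves primality. With $I_0=R$ and $I_{d+1}=0$, we also obtain
$$I_u/I_{u+1}\cong G_u\qquad(0\le u\le d).\tag{6}$$

It remains to find minimal generators. Let $\Lambda_{(t)}$ act on $\bigwedge^tV\otimes R$ so that the generating function $\sum e_kz^k$ of the elementary symmetric polynomials acts as $\bigwedge^t(1+zA)$. This action is by matrices over $S$, and $\psi$ is $\Lambda_{(t)}$-linear when $|w|=t$. So $I^w$ is generated by the coordinates of $\psi(\theta)$, for $\theta$ in a basis of $\Lambda_w$ over $\Lambda_{(t)}$. Iterating (3) gives exactly the minors listed in Theorem A.

These $\binom dtm^t$ minors span over $S$ the part of $I_t$ of degree $t$ in $B$. That module has rank $\binom dtm^t$, by the description of $I_t\otimes_S\mathbb F$. Hence they are linearly independent over $S$, and they generate $I_t$ minimally. ∎

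## 5. Proof of Theorem B

### The operators $\delta_g$

For $u\le r$, let $\tilde Z_{u,r}$ parametrize pairs $(A,B)$ with invariant subspaces $U'\subset U$ of dimensions $u$ and $r$ such that $\operatorname{im}B\subset U'$. It maps onto the locus of rank at most $u$ in $\tilde Z_r$. By (3), (5) and flat base change, pullback is a map
$$\rho_u:N_r\to\mathcal O(\tilde Z_{u,r})=N_u\otimes_\Bbbk\sigma\big(\textstyle\bigwedge^{d-r}P_{d-u}\big).$$
Here and below, $\sigma$ is evaluated on the eigenvalues of $A$ on $V/U$.

For $u=r-1$ the target is also $N_{r-1}[x]/(\chi)$. Here $\chi$ is the characteristic polynomial on $V/U'$, of degree $d-r+1$, and $x$ is the eigenvalue on $U/U'$. For $g\in\Bbbk[x]$, define $\delta_g:N_r\to N_{r-1}$ by letting $\delta_gf$ be the coefficient of $x^{d-r}$ in the remainder of $g\cdot\rho_{r-1}(f)$ modulo $\chi$.

This gives an $R$-linear equivariant operator on $N=\bigoplus_{r=0}^dN_r$. On $N_r$, the operator $\delta_{x^i}$ has degree $i-(d-r)$. In the coordinates (4), Lagrange interpolation gives
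$$(\delta_gf)_J=\sum_{p\notin J}\frac{g(x_p)\,f_{J\cup p}|_{R_J}}{\prod_{q\notin J\cup p}(x_p-x_q)}.\tag{7}$$
In $\delta_g^2$ the terms cancel in pairs, so $\delta_g^2=0$. By linearity in $g$, these operators anticommute. Laplace expansion gives
$$\delta_g\,\sigma(\eta)=\sigma(g\wedge\eta).\tag{8}$$

Let $F^uN_r$ consist of the functions vanishing at all points of rank less than $u$.

**Lemma 5.1.** *Each $\delta_g$ preserves this filtration, and*
$$F^uN_r/F^{u+1}N_r\cong G_u\otimes_\Bbbk\textstyle\bigwedge^{d-r}P_{d-u}.$$
*For $g\in P_{d-u}$, the induced operator is $1\otimes(g\wedge-)$.*

*Proof.* Both sides vanish if $u>r$. For $u\le r$ we have $F^{u+1}N_r=\ker\rho_u$. The variety $\tilde Z_{u,r}$ is integral and dominates $\operatorname{End}V$, so this kernel can be computed over $\mathbb F$. There $\rho_u(f)$ has components $f_J|_{R_{J'}}$, for $J'\subset J$ with $|J'|=u$. Hence $f\in F^uN_r$ exactly when every monomial of every $f_J$ involves at least $u$ rows. By (7), $\delta_g$ preserves this condition.

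Let $f\in F^uN_r$, and write $\rho_u(f)=\sum n_\alpha\sigma(\eta_\alpha)$ for a basis $(\eta_\alpha)$ of $\bigwedge^{d-r}P_{d-u}$. For fixed $J'$, the square matrix $(\sigma(\eta_\alpha)_J)_{\alpha,\,J\supset J'}$ is invertible over $\mathbb F$ by (3). So $(n_\alpha)_{J'}$ is a linear combination of the $f_J|_{R_{J'}}$, and therefore $n_\alpha\in F^uN_u=G_u$.

Thus $\rho_u$ injects the left side into the right side. For $n\in I_u$, the element $n\sigma(\eta)$ maps to $n\otimes\eta$, so the map is surjective by (6). The last assertion follows from (8). ∎

### Exactness

Give $M^\bullet$ the differential $\sum_{i<s}y_i\delta_{x^i}$. It has square zero, and it has degree zero for the stated shifts. For $0\le u\le r$ we have $s\le d-u$. By Lemma 5.1, the $u$-th graded piece of $M^\bullet$ is $G_u$ tensored with the complex
$$\textstyle\bigwedge^sP_{d-u}\otimes Q_0\to\bigwedge^{s+1}P_{d-u}\otimes Q_1\to\cdots,$$
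whose differential is the wedge product with $\sum_{i<s}y_ix^i$.

This is a strand of the Koszul complex of $y_0,\dots,y_{s-1}$, tensored with the exterior algebra on $x^s,\dots,x^{d-u-1}$. Its only cohomology is the line spanned by $1\wedge x\wedge\dots\wedge x^{s-1}$ in the first term, and $\sigma$ sends this element to $\pm1$.

Filter $R/I_{r+1}$ by the ideals $I_u$. By (6), the map $R/I_{r+1}\to M^\bullet$ is a quasi-isomorphism on each graded piece. This proves exactness.

### Homological invariants

By adjunction, $\omega_{\tilde Z_r}\cong(\det U^*)^m$. Corollary 3.3(a) shows that neither $\mathcal O$ nor $\omega$ has higher cohomology on $\tilde Z_r$. By Grothendieck duality, $N_r$ is Cohen–Macaulay, so $\operatorname{pd}N_r=(d-r)m$. Restricting (2) to the origin gives
$$\operatorname{Tor}_i^R(N_r,\Bbbk)_p=H^{p-i}\big(\operatorname{Gr}(r,V),\textstyle\bigwedge^p\xi\big).\tag{9}$$
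In particular $\operatorname{reg}N_r\le r(d-r)$. The exact sequence now yields
$$\operatorname{pd}R/I_{r+1}\le\max_{0\le j\le r}\big((s+j)m-j\big)=dm-r,$$
$$\operatorname{reg}R/I_{r+1}\le\max_{0\le j\le r}(\operatorname{reg}M^j+j)\le\max_{0\le j\le r}\Big(rs+jr-\tbinom j2\Big)=rs+\tbinom{r+1}2.$$

For the reverse inequalities, note that $N_0=R/I_1$ is resolved by a Koszul complex. So $\operatorname{Tor}_{dm}(M^r,\Bbbk)$ is nonzero in degree $dm+\binom{r+1}2+r(s-1)$. Since $\operatorname{pd}M^j\le dm-r+j$, the successive connecting maps inject this group into $\operatorname{Tor}_{dm-r}(R/I_{r+1},\Bbbk)$. Both bounds are therefore attained.

The Euler characteristics of the bundles in (9) do not depend on the characteristic. Hence neither do the Hilbert series. ∎

## 6. Proof of Theorem C

Assume $\operatorname{char}\Bbbk=0$. Write $\operatorname{Tor}(M)$ for $\bigoplus_i\operatorname{Tor}_i^R(M,\Bbbk)$, and use a subscript $\kappa$ for the $\mathbf S_\kappa L$-isotypic part.

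We first compute $\operatorname{Tor}(N_r)$. We then show that no cancellation occurs in the sequence of Theorem B when $\kappa$ has $d$ nonzero parts. Finally we reduce all other $\kappa$ to that case.

### Step 1: the normalizations

**Lemma 6.1.** *We have $\operatorname{Tor}(N_r)=\bigoplus\mathbf S_\kappa L\otimes\mathbf S_{\lambda'/\mu'}W$. The sum is over the pairs $(\kappa,D)$ in (1) with $l=d$ and $|D|=r$, where zero parts of $\kappa$ are allowed. The summand has homological degree $\sum_{p\notin D}\kappa_p$, degree $|\kappa|$ in $B$, and degree $|\mu|$ in $A$.*

*Proof.* Put $a=d-r$. As in [Sa, Hu], apply Bott's theorem to (9), using the Cauchy formula
$$\textstyle\bigwedge\xi=\bigoplus_{\mu\subset\lambda}\mathbf S_\lambda\mathcal R\otimes\mathbf S_{\mu'}U\otimes\mathbf S_{\lambda'/\mu'}W.$$
Add $(d-1,\dots,0)$ to the weight $(-\mu'_r,\dots,-\mu'_1,\lambda_1,\dots,\lambda_a)$. The first $r$ entries form the complement $C$ of $\{\mu_i+a-i\}$ in $\{0,\dots,d-1\}$. The other entries are the $\lambda_i+a-i$.

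There is cohomology exactly when all entries are distinct. It is then $\mathbf S_\kappa L$, where the sorted entries are $\beta_p=\kappa_p+d-p$. Let $D$ be the set of positions occupied by $C$. This gives the correspondence (1), and $|\lambda|=|\kappa|+|\mu|$.

The cohomological degree is the number of pairs $(c,i)$ with $c\in C$ and $c<\lambda_i+a-i$. The same count with $\mu$ in place of $\lambda$ is $|\mu|$. For $c=\beta_p$, the two counts differ by $(p-1)-(d-1-\beta_p)=\kappa_p$. So the homological degree is $|\lambda|-|\mu|-\sum_{p\in D}\kappa_p$, as claimed. ∎

### Step 2: no cancellation for $\delta_1$

In Steps 2 and 3, fix $\kappa$ with $\kappa_d\ge1$.

**Lemma 6.2.** $\dim\operatorname{Tor}(I_d)_\kappa=\dim\operatorname{Tor}(N)_\kappa$.

*Proof.* Let $C_r=\ker(\delta_1|_{N_r})$. Theorem B for $s=1$ gives exact sequences
$$0\to C_r\to N_r\to C_{r-1}\to0,\qquad C_d=I_d,\quad C_0=N_0.$$
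By the long exact sequences, it suffices to show that each map $\operatorname{Tor}(C_r)_\kappa\to\operatorname{Tor}(N_r)_\kappa$ is surjective. This is clear for $r=0$ and $r=d$. So let $0<r<d$ and $a=d-r$.

Following Huang, let $K'\subset K_\bullet$ be the sum of the terms with $\mu_a=0$:
$$K'=\Omega'\otimes\textstyle\bigwedge(\mathcal R\otimes W)\otimes R,\qquad\Omega'=\bigoplus_{\mu_a=0}\mathbf S_\mu\mathcal R\otimes\mathbf S_{\mu'}U\subset\Omega^\bullet_{\operatorname{Gr}}.$$
It is a subcomplex, because the differential can only remove boxes from $\mu$.

The terms of the minimal free complex representing $R\Gamma(K')$ are the summands of Lemma 6.1 with $\mu_a=0$. They include all of $\operatorname{Tor}(N_r)_\kappa$, since no $\beta_p$ is zero when $\kappa_d\geq1$. They lie in nonnegative homological degrees, so $R\Gamma(K')\to N_r$ factors through $H^0(R\Gamma(K'))$. It therefore suffices to show that this last module maps into $C_r$.

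A summand of homological degree zero in Lemma 6.1 has the zero partition as its first index, because $1\in D$ also forces the first part to vanish. So $H^0(R\Gamma(K'))$ is generated in degree zero in $B$. In that degree $K'$ is $\Omega'\otimes S$, and the differential is contraction with the vector field defined by $A$. Let $f\in N_r$ be the image of a class in $\mathbb H^0(\Omega'\otimes S)$. We must show that $\delta_1f=0$.

Fix $A$ with distinct eigenvalues and an invariant subspace $U'$ of dimension $r-1$. The vector field is tangent to
$$\mathbb P=\{U:U\supset U'\}\cong\mathbb P^a,$$
so restriction of forms to $\mathbb P$ is a map of complexes. We have $\Omega^1_{\mathbb P}=\mathcal R\otimes U/U'$, so $\Omega^a_{\mathbb P}$ is the Cauchy summand $\mu=(1^a)$. Hence $\Omega'$ restricts into $\Omega_{\mathbb P}^{<a}$.

Consider the universal version of the contraction complex $\Omega_{\mathbb P}^{<a}$, over $S'=\Bbbk[\operatorname{End}(V/U')]$. The group $H^q(\mathbb P,\Omega^p)$ is $\Bbbk$ for $p=q$ and zero otherwise. So $\mathbb H^0$ of this complex is free on generators of degrees $0,\dots,a-1$, and its formation commutes with specialization. By degree, its image in $S'[x]/(\chi)$ lies in the span of $1,\dots,x^{a-1}$.

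Therefore the values of $f$ at the $a+1$ invariant subspaces in $\mathbb P$ are interpolated by a polynomial of degree less than $a$ in the eigenvalue $x$. This says that $(\delta_1f)(A,U')=0$. Such pairs $(A,U')$ are dense, so $\delta_1f=0$. ∎

### Step 3: no cancellation for any $s$

**Lemma 6.3.** *For the sequence of Theorem B,*
$$\operatorname{Tor}_i(R/I_{r+1})_\kappa\cong\bigoplus_j\operatorname{Tor}_{i+j}(M^j)_\kappa.$$

*Proof.* Tensor $N$ with the Koszul resolution of $\Bbbk$ over $R$, and let $(\mathcal D,\partial)$ be the $\kappa$-isotypic part. Its homology is the finite-dimensional space $H=\operatorname{Tor}(N)_\kappa$. Choose signs so that $\partial$ anticommutes with each $\delta_g$.

Choose a deformation retraction of $\mathcal D$ onto $H$, with inclusion $\iota$, projection $\pi$ and homotopy $h$, respecting the group actions, the gradings and the summands $N_r$. Put $g=\sum_{i<s}y_ix^i$. By the homological perturbation lemma [Cr], the complex $(\mathcal D[y],\partial+\delta_g)$ is homotopy equivalent over $\Bbbk[y]$ to $(H[y],\Theta)$, where
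$$\Theta=\sum_{n\ge0}\pi\,\delta_g(h\delta_g)^n\,\iota.$$
The sum is finite because $\delta_g$ lowers $r$. We claim that $\Theta=0$.

Specialize the $y_i$ to scalars with $y_0\ne0$. Let $\gamma$ be multiplication by $\det g(A|_{V/U})$ on each $N_r$. Its $J$-component is $\prod_{p\notin J}g(x_p)$, so (7) gives
$$\delta_g\gamma=\gamma\,\delta_1.$$
On $N_r$, the operator $\gamma$ is $y_0^{d-r}$ plus terms of positive degree. It therefore acts invertibly on the finite-dimensional graded space $H$. Filtering by $r$, we see that
$$\gamma:(\mathcal D,\partial+\delta_1)\to(\mathcal D,\partial+\delta_g)$$
is a quasi-isomorphism.

The source has homology $\operatorname{Tor}(I_d)_\kappa$, which has dimension $\dim H$ by Lemma 6.2. So the specialized differential $\Theta$ on $H$ vanishes. This holds on the dense set $y_0\ne0$, which proves the claim.

The homotopy equivalence preserves the strand formed by the terms $N_{r-j}\otimes Q_j$. By Theorem B, that strand computes $\operatorname{Tor}(R/I_{r+1})_\kappa$. ∎

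The monomials in $Q_j$ correspond to the partitions $\nu$ with at most $j$ parts, each at most $s-1$. The monomial corresponding to $\nu$ has weight $|\nu|$. With $t=r+1$, Lemmas 6.1 and 6.3 prove Theorem C for all $\kappa$ with $d$ nonzero parts.

### Step 4: stability in $d$

Write $V=V'\oplus\Bbbk$, and let $\mathbb G_m$ scale the last summand. Let $X',R',I'_t,Z'_r$ be the objects attached to $V'$. The fixed locus of $\mathbb G_m$ in $X$ is $X'\times\mathbb A^1$, with coordinate ring $R^0=R'[z]$.

**Lemma 6.4.** *For $1\le t\le d$, we have $\operatorname{Tor}^R_i(R/I_t,\Bbbk)^{\mathbb G_m}\cong\operatorname{Tor}_i^{R'}(R'/I'_t,\Bbbk)$, compatibly with the gradings and with $GL(V')\times GL(W)$.*

*Proof.* For an equivariant graded module $M$ with minimal free resolution $F_\bullet$, put $\Phi(M)=(F_\bullet\otimes_RR^0)^{\mathbb G_m}$. This is a minimal complex of free $R^0$-modules, with homology $\operatorname{Tor}^R_i(M,R^0)^{\mathbb G_m}$.

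We first show that $\Phi(N_r)$ is acyclic for $r<d$. Put $a=d-r$. Let $\Sigma_i\subset X'\times\mathbb A^1$ be the closed set where the fibre of $\Phi(N_r)$ has nonzero $i$-th homology. It is empty for $i>am$. It always lies in $Z'_r\times\mathbb A^1$, which has codimension $(a-1)m$.

Consider a fixed point of rank exactly $r$. Near it, $N_r$ is the structure sheaf of the smooth variety $Z_r$. By (2), the conormal space is isomorphic to $(V/U)^*\otimes W$ as a $\mathbb G_m$-module. Since $U\subset V'$, it has $(a-1)m$ zero weights and $m$ equal nonzero weights. Its $i$-th exterior power thus has no invariants for $i>(a-1)m$. For such $i$, the set $\Sigma_i$ lies in $Z'_{r-1}\times\mathbb A^1$, which is empty or has codimension $am$.

So $\operatorname{codim}\Sigma_i\ge i$ for all $i$. At any prime $\mathfrak p$, the complex is therefore homotopy equivalent to a free complex of length at most $\operatorname{ht}\mathfrak p$. If there were higher homology, the acyclicity lemma [PS] would give a contradiction at a minimal prime of its support.

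Splitting the sequence of Theorem B into short exact sequences and working from the right, we find that $\Phi(R/I_t)$ is acyclic. It is therefore the minimal resolution of $R^0/I_tR^0=(R'/I'_t)[z]$. ∎

By Theorem B and Lemma 6.1, only representations $\mathbf S_\kappa L$ with $\kappa$ a partition occur in $\operatorname{Tor}(R/I_t)$. Moreover $(\mathbf S_\kappa L)^{\mathbb G_m}=\mathbf S_\kappa(V'^*)$.

Suppose $\kappa$ has $l$ nonzero parts. By Lemma 6.4, its multiplicity space can be computed in dimension $\max(l,t-1)$. If $l\ge t$, Step 3 gives the stated formula. If $l<t$, the ideal is zero in dimension $t-1$, so $\kappa$ does not occur in positive homological degree. This proves Theorem C. ∎

## 7. Applications

### Special matrices

**Theorem 7.1.** *Let $T$ be a finitely generated Cohen–Macaulay domain over $\Bbbk$, and let $S\to T$ be given by a matrix with nonzero discriminant. Suppose that for each $r$ the scheme of invariant subspaces in $\operatorname{Gr}(r,V)\times\operatorname{Spec}T$ is irreducible. Then for $1\le t\le d$, the ideal $I_t$ generates a prime ideal of $R\otimes_ST$, and $\operatorname{Tor}_i^S(R/I_t,T)=0$ for $i>0$.*

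*Proof.* The scheme of invariant subspaces is finite étale over a dense open subset of $\operatorname{Spec}T$. Being irreducible, it has dimension $\dim T$. It is therefore cut out by a regular section, so it is Cohen–Macaulay. It is also generically reduced, hence integral.

The base change $\tilde Z_{r,T}$ is a vector bundle over this scheme, and (2) remains a resolution. Thus
$$N_r\otimes_S^{\mathbf L}T=R\Gamma(\tilde Z_{r,T},\mathcal O).$$
The left side lies in cohomological degrees $\le0$ and the right side in degrees $\ge0$. So the higher Tor groups vanish and $N_r\otimes_ST$ is a domain.

By Theorem B, the higher Tor groups of $R/I_{r+1}$ vanish too, and the sequence stays exact after tensoring with $T$. In particular, $(R/I_{r+1})\otimes_ST$ is a subring of a domain. ∎

**Corollary 7.2.** *Let $\operatorname{char}\Bbbk\ne2$ and let $A$ be a generic symmetric matrix. Then the $t$-minors of the Kalman matrix generate a prime ideal with the same graded Betti numbers as $I_t$.*

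These are the ideals of the Kalman varieties of symmetric matrices, for a nondegenerate subspace $L$.

*Proof.* The subspaces $U$ with $\dim(U\cap U^\perp)=k$ have codimension $\binom{k+1}2$ in $\operatorname{Gr}(r,V)$. Invariance of $U$ means $\langle AU,U^\perp\rangle=0$, which imposes $r(d-r)-\binom k2$ linear conditions. So the corresponding stratum of pairs $(U,A)$ has dimension $\dim T-k$.

Every component has dimension at least $\dim T$, so the irreducible stratum $k=0$ is dense. Theorem 7.1 applies, and the minimal resolution restricts to a minimal resolution. ∎

**Corollary 7.3.** *Let $f$ be a generic monic polynomial of degree $d$, and let $g_1,\dots,g_m$ be generic polynomials of degree less than $d$. Form the $d\times dm$ matrix of coefficients of the remainders of $x^kg_i$ modulo $f$, for $0\le k<d$. In every characteristic, its $(d-s+1)$-minors generate the prime ideal of the locus $\deg\gcd(f,g_1,\dots,g_m)\ge s$.*

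*For $s=1$, this is the ideal obtained by eliminating $x$ from $(f,g_1,\dots,g_m)$. It is also the ideal of maximal minors of the Sylvester map*
$$P_{d-1}\oplus P_d^{\,m}\to P_{2d-1},\qquad(h_0,\dots,h_m)\mapsto h_0f+\textstyle\sum h_ig_i.$$

*Proof.* Take $A$ to be the companion matrix of $f$. Invariant subspaces correspond to monic factorizations, which are parametrized by $\mathbb A^r\times\mathbb A^{d-r}$. So Theorem 7.1 applies.

Both matrices present the quotient by $(f,g_1,\dots,g_m)$ as a module over the coefficient ring. The elimination ideal is the annihilator of this module, so it lies between the zeroth Fitting ideal and its radical. These coincide by primality. ∎

For $s=1$, generators for the analogous ideal of binary forms of equal degree were found in [CMSS]. For $m=p-1$, the last assertion gives the determinantal presentation proposed in [DP, §4] for the image of the transfer of the symmetric group $\mathfrak S_{dp}$ in characteristic $p$.

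### The Gröbner conjecture

We return to the coordinates of [OS], with the lexicographic order $a_{11}>a_{12}>\dots>a_{nn}$. Write $c_{li}=a_{d+l,i}$.

**Theorem 7.4.** *The initial ideal of $I_2$ is generated by the squarefree monomials*
$$c_{li}c_{l'j}\quad(l<l',\ i<j\le d),\qquad a_{1i_1}\cdots a_{ki_k}c_{lk}c_{l'j}\quad(k\ge1,\ i_1<\dots<i_k<j\le d),$$
*where $l,l'$ are arbitrary in the second family.*

*Proof.* Let $\alpha_p$ and $c_l$ be the rows of $A_{11}$ and $A_{21}$. The ideal $I_2$ contains the coordinates of $c_l\wedge c_{l'}$ and of
$$\alpha_1\wedge\dots\wedge\alpha_{k-1}\wedge c_lA_{11}\wedge c_{l'}=\sum_{p\ge k}c_{lp}\,\alpha_1\wedge\dots\wedge\alpha_{k-1}\wedge\alpha_p\wedge c_{l'}.$$
Their leading terms are the listed monomials. Let $\mathfrak a\subset\operatorname{in}(I_2)$ be the ideal these monomials generate. As in [OS], we compare degrees.

Consider a face of the simplicial complex of $\mathfrak a$. Let $k\le j$ be the first and last columns in which it contains a $c$-variable, taking $k=j=1$ if there are none. Its $c$-variables lie on a monotone lattice path from $(m,k)$ to $(1,j)$. Such a path has $m+j-k$ entries, and there are $\binom{m-1+j-k}{j-k}$ such paths.

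Given $k$ and $j$, the condition on the $a$-variables is that they contain no diagonal $a_{1i_1}\cdots a_{ki_k}$ with $i_k<j$. All the other forbidden diagonals contain one of these. These diagonals generate the initial ideal of the maximal minors of a generic $k\times(j-1)$ matrix. That ideal is unmixed of codimension $j-k$ and degree $\binom{j-1}{k-1}$ [BC]. For $j=k$ it is zero, and the same formulas hold.

So $\mathfrak a$ is unmixed of codimension $(d-1)m$. Putting $e=j-k$, its degree is
$$\sum_{e=0}^{d-1}\binom{m-1+e}{e}\binom d{e+1}=[z^{d-1}]\frac{(1+z)^d}{(1-z)^m}.$$
These are the codimension and degree of $Z_1$, by [OS, §5] in characteristic zero and hence by Theorem B in every characteristic. By Theorem A, they are also those of $\operatorname{in}(I_2)$. Since $\mathfrak a$ is radical and unmixed, $\mathfrak a=\operatorname{in}(I_2)$. ∎

## References

- [BC] W. Bruns, A. Conca, *Gröbner bases and determinantal ideals*, arXiv:math/0302058.
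- [CMSS] A. Conner, M. Michałek, M. Schindler, B. Szendrői, *Polynomial systems admitting a simultaneous solution*, arXiv:2306.02085.
- [Cr] M. Crainic, *On the perturbation lemma, and deformations*, arXiv:math/0403266.
- [DP] H. Derksen, A. Pevzner, *Syzygies of the transfer ideal of the symmetric group*, arXiv:2604.27341.
- [Ha] M. Hashimoto, *Determinantal ideals without minimal free resolutions*, Nagoya Math. J. 118 (1990).
- [Hu] H. Huang, *Equations of Kalman varieties*, arXiv:1707.08699.
- [KLT] S. Kumar, N. Lauritzen, J. F. Thomsen, *Frobenius splitting of cotangent bundles of flag varieties*, Invent. Math. 136 (1999).
- [La] A. Lascoux, *Syzygies des variétés déterminantales*, Adv. Math. 30 (1978).
- [LT] D. Laksov, A. Thorup, *A determinantal formula for the exterior powers of the polynomial ring*, Indiana Univ. Math. J. 56 (2007).
- [OS] G. Ottaviani, B. Sturmfels, *Matrices with eigenvectors in a given subspace*, Proc. Amer. Math. Soc. 141 (2013); arXiv:1012.1016.
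- [PS] C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).
- [Sa] S. V Sam, *Equations and syzygies of some Kalman varieties*, Proc. Amer. Math. Soc. 140 (2012); arXiv:1105.5756.
- [We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge University Press, 2003.
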